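\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Poisson-based solvers for fourth-order problems]
{A short proof of optimality for Poisson-based solvers of fourth-order
problems on unstructured grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{65F08, 65F10, 65N22, 65N30}
\keywords{Biharmonic equation, unstructured grid, auxiliary space
preconditioner, Hardy inequality, regularized distance}

\begin{abstract}
Zhang and Xu proved that the finite element systems for clamped and simply
supported plates, on quasi-uniform unstructured grids of an arbitrary polygon,
can be solved in $\mathcal O(N\log N)$ operations by uniformly convergent
conjugate gradient methods built on Poisson solvers. This paper gives a short
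proof of their theorem, for the same elements, domains and preconditioners.
The main ingredient is a factorization: if $K$ is the Dirichlet stiffness
matrix of linear elements and the diagonal matrix $D$ holds a regularized
distance to the boundary, then $h^2DK^{-1}D^{-2}K^{-1}D$ is spectrally
equivalent to the inverse of the mixed discretization of the clamped plate.
This follows from the product rule and Hardy's inequality. It replaces the
trace spaces, Poincar\'e--Steklov operators and boundary preconditioners of
the original proof. It also gives a uniform preconditioner for the clamped
plate that needs only two Poisson solves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the linear systems that conforming and nonconforming plate
elements produce on an unstructured triangulation of a polygon. Their
condition numbers grow like $h^{-4}$, and no hierarchy of grids is at hand for
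a geometric multigrid method. Fast Poisson solvers do exist on such grids, so
one would like to reduce the plate problem to a bounded number of Poisson
problems.

Zhang and Xu \cite{ZX} achieved this reduction. Their preconditioners add a
point smoother to a mixed discretization by linear elements. Their main result
has three parts. For the simply supported plate, the preconditioned spectrum
lies in a fixed positive interval, apart from at most one large eigenvalue per
reentrant corner. For the clamped plate, all of it lies in such an interval.
In both cases, a system of size $N$ is solved in $\mathcal O(N\log N)$
operations.

The hard part is the cost in the clamped case, where the mixed problem does
not split into two Poisson problems. In \cite{ZX} it is reduced to an equation
on the boundary. Preconditioning that equation takes a theory of trace spaces
of $H^2\cap H^1_0$ on polygons, a Stokes lifting, generalized harmonic
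extensions and Poincar\'e--Steklov operators, and discrete versions of these
spaces and operators. Later solvers for particular discretizations use other
machinery, such as Helmholtz decompositions, exact sequences or multilevel
decompositions \cite{KRZ,FZ,Graded}.

We show that a diagonal scaling is enough. Let $\rho$ be a smoothed distance
to the boundary, and write a clamped function as $u=\rho y$. The two boundary
conditions on $u$ become the single condition $y=0$, and
\[
\Delta u-\rho\Delta y=2\nabla\rho\cdot\nabla y+y\Delta\rho .
\]
By Hardy's inequality, the $L^2$ norm of the right side is at most a constant
times $\|\nabla y\|$. By Hardy's inequality again, $\|\nabla y\|$ is
controlled by \emph{each} of $\|\Delta u\|$ and $\|\rho\Delta y\|$. These two
norms are therefore equivalent, and the second involves only the Dirichlet
Laplacian. Reentrant corners play no role in this argument, and it can be
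carried out directly on the stiffness matrix.

All three parts of the result are proved below, as
Theorems~\ref{thm:second}, \ref{thm:first} and~\ref{thm:cost}. No lemma of
\cite{ZX} is assumed. Besides textbook facts, we quote two results about the
Poisson equation: its $H^2$ theory on polygons, and the existence of a fast
solver. The original proof relies on both as well.

Section~\ref{sec:model} fixes the setting, and Section~\ref{sec:pre} collects
the linear algebra and the two quoted results. Section~\ref{sec:ops} compares
discrete Laplacians and Hessians. Section~\ref{sec:weight} proves the
factorization, and Section~\ref{sec:solvers} deduces the theorems on solvers.
Section~\ref{sec:con} closes with remarks and attributions.

\section{Plate problems and their discretizations}\label{sec:model}

\subsection{The two boundary value problems}

Let $\Omega\subset\mathbb R^2$ be a bounded polygon with Lipschitz boundary
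$\Gamma$, closed sides $\Gamma_i$, and $m_0$ reentrant corners. We seek $u$
with $(\nabla^2u,\nabla^2v)=(f,v)$ for all $v$. The functions range over
$H^2_0(\Omega)$ in the \emph{first} problem ($k=1$, clamped) and over
$H^2(\Omega)\cap H^1_0(\Omega)$ in the \emph{second} ($k=2$, simply
supported).

Let $\mathcal T_h$ be a shape-regular, quasi-uniform triangulation of $\Omega$
with largest diameter $h$. Its vertices, closed edges and closed triangles are
called \emph{subsimplices}. The constants in $\lesssim$, $\gtrsim$ and
$\simeq$ depend only on $\Omega$, the regularity and uniformity of the mesh,
the element and the smoother. Between symmetric matrices, these signs compare
quadratic forms. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, $|\cdot|_j$
for the $H^j$ seminorm and $|\cdot|$ for the Euclidean norm. For a symmetric
positive definite (SPD) matrix $H$, we put $\|x\|_H^2=x^THx$.

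\subsection{The finite element systems}

We use the class of elements considered in \cite{ZX}. Each nodal parameter
$\mathcal N_\alpha$ is the mean, over a subsimplex $S_\alpha$, of a
directional derivative of order $\deg\alpha$. It is shared by the triangles
that contain $S_\alpha$. If $\deg\alpha=1$, its unit direction is $t_\alpha$.
In the space $M_{h,1}$, the boundary parameters of degrees $0$ and $1$ vanish.
In $M_{h,2}$, those of degree $0$ and the tangential components of those of
degree $1$ vanish; at a corner, both tangents count. The assumptions are as
follows.

\begin{description}
\item[A1] The shape functions on a triangle $T$ include the quadratics and
satisfy the inverse inequalities
$h\|\nabla^2v\|_{L^\infty(T)}\lesssim|v|_{2,T}\lesssim h^{-2}\|v\|_{0,T}$.
\item[A2] Let $w\in M_{h,k}$. On an interior edge, each of $w$,
$\partial_\tau w$ and $\partial_nw$ is continuous at some point. On a boundary
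edge, each of $w$, $\partial_\tau w$ and, if $k=1$, $\partial_nw$ vanishes at
some point.
\item[A3] Every shape function $v$ on $T$ satisfies
$\|v\|_{0,T}^2\simeq\sum_{S_\alpha\subset T}
h^{2+2\deg\alpha}\mathcal N_\alpha(v)^2$.
\end{description}

\begin{remark}
These are the assumptions of \cite{ZX}, with two points written out that are
used there without being listed (see \cite[\S4.2]{ZX}). One is the inverse
inequalities, which are automatic for polynomials of bounded degree. The other
is the boundary half of A2, which says that the nodal constraints do impose
the boundary conditions. The class includes the Morley, modified Zienkiewicz,
Nilssen--Tai--Winther, Bell and Argyris elements.
\end{remark}

Functions are identified with their coefficient vectors. Let $A_k$ be the SPD
stiffness matrix on $M_{h,k}$, so that
$\|w\|_{A_k}^2=\sum_T|w|_{2,T}^2$. The system to be solved is $A_ku=f$, of
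size $N\simeq h^{-2}$.

A \emph{smoother} is an SPD matrix $R$, applicable in $\mathcal O(N)$
operations, with
\begin{equation}\label{eq:smoother}
\|w\|_{A_k}\lesssim\|w\|_{R^{-1}}\lesssim h^{-2}\|w\|,
\qquad w\in M_{h,k}.
\end{equation}
The usual choices qualify. Split $A_k=\Lambda+L+L^T$ into its diagonal and
strictly triangular parts. For the Jacobi method $R^{-1}=\Lambda$, and
\eqref{eq:smoother} follows from sparsity, A1 and A3. For the symmetric
Gauss--Seidel method $R^{-1}=A_k+L\Lambda^{-1}L^T$, and sparsity gives
$A_k\le R^{-1}\lesssim\Lambda$.

\section{Preliminaries: iterations, auxiliary spaces and the Poisson equation}
\label{sec:pre}

\subsection{Two iterations}

Let $A$ and $B$ be SPD. We call $B$ \emph{uniform for $A$ up to $m$ outliers}
if all eigenvalues of $BA$ are $\gtrsim1$ and all but at most $m$ are
$\lesssim1$. When $m=0$ we just say \emph{uniform}. The effective condition
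number $\kappa_m^{\rm eff}(BA)=\lambda_{N-m}/\lambda_1$ is then bounded, the
eigenvalues being in increasing order. By the minimax principle, the property
survives when $B$ is replaced by any $\widetilde B\simeq B$.

With such a $B$, the preconditioned conjugate gradient (PCG) method reduces
the energy error by a factor $\varepsilon\in(0,1)$ in
\begin{equation}\label{eq:pcg}
m+\mathcal O(\log(2/\varepsilon))
\end{equation}
steps of exact arithmetic \cite{Ax}. To see this, multiply the Chebyshev
polynomial for $[\lambda_1,\lambda_{N-m}]$ by
$\prod_{j>N-m}(1-\lambda/\lambda_j)$. This product vanishes at the outliers
and lies in $[0,1]$ on the interval.

Next let $C$ be uniform for $H$, and scale it so that the spectrum of $CH$
lies in $[1-\gamma,1]$ with a fixed $\gamma<1$. Then $n$ Richardson steps
apply the symmetric matrix $C_n=(I-(I-CH)^n)H^{-1}$, which satisfies
\begin{equation}\label{eq:rich}
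(1-\gamma^n)H^{-1}\le C_n\le H^{-1}.
\end{equation}

\subsection{Auxiliary space preconditioning}

The following is the auxiliary space lemma of \cite{Xu}, with outliers
allowed.

\begin{lemma}\label{lem:aux}
Let $A,R$ be SPD on a space $M$, let $H$ be SPD on a space $V$, and let
$\Pi:V\to M$ be linear. Suppose that a seminorm $J$ on $V$ satisfies
\[
\|w\|_A^2\simeq\min_{p\in V}\big(\|w-\Pi p\|_{R^{-1}}^2+J(p)^2\big),
\qquad w\in M.
\]
Suppose also that $\|p\|_H\lesssim J(p)$ on $V$, and that
$J(p)\lesssim\|p\|_H$ on a subspace $Z$ of codimension at most $m$. Then
$B=R+\Pi H^{-1}\Pi^T$ is uniform for $A$ up to $m$ outliers.
\end{lemma}

\begin{proof}
Put $p_w=H^{-1}\Pi^TB^{-1}w$, so that $w-\Pi p_w=RB^{-1}w$. The convex
quadratic function $p\mapsto\|w-\Pi p\|_{R^{-1}}^2+\|p\|_H^2$ has zero
gradient at $p_w$, and its value there is $\|w\|_{B^{-1}}^2$. Comparing the
two minima gives $\|w\|_{B^{-1}}\lesssim\|w\|_A$ for all $w$. It also gives
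$\|w\|_A\lesssim\|w\|_{B^{-1}}$ whenever $p_w\in Z$, which imposes at most $m$
linear conditions on $w$. Now apply the minimax principle to
$\|w\|_A^2/\|w\|_{B^{-1}}^2$.
\end{proof}

\subsection{Two facts about the Poisson equation}

Let $V_h$ be the space of continuous piecewise linear functions, with hat
basis $\{\varphi_a\}$, and let $V_{h0}=V_h\cap H^1_0(\Omega)$. For any two
vertices put $K_{ab}=(\nabla\varphi_a,\nabla\varphi_b)$. Let $K$ be the matrix
of these entries with $a$ and $b$ interior. As usual, $|K_{ab}|\lesssim1$ and
$\kappa(K)\lesssim h^{-2}$.

\begin{description}
\item[P1] (\cite[Chapter 2]{Gr}) On a polygon, $|u|_2=\|\Delta u\|$ for
$u\in H^2\cap H^1_0$. The codimension of $\Delta(H^2\cap H^1_0)$ in $L^2$ is
the number of reentrant corners.
\item[P2] (\cite{Xu}) On a quasi-uniform grid, $K$ has a uniform SPD
preconditioner that is applied in $\mathcal O(N)$ operations, after a setup of
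at most $\mathcal O(N\log N)$ operations.
\end{description}
Fact P2 is used only to count operations.

\section{Discrete operators of second order}\label{sec:ops}

Let $\mathcal E_1$ be the set of all edges and $\mathcal E_2$ the set of
interior edges. Extend $p\in V_{h0}$ by zero outside $\Omega$, write
$[\nabla p]_e$ for the constant jump of its gradient across $e$, and put
\[
J_k(p)^2=\sum_{e\in\mathcal E_k}\big|[\nabla p]_e\big|^2 .
\]
In this section we verify the hypotheses of Lemma~\ref{lem:aux} with $J=J_k$.

\subsection{Laplacians of linear elements}

Put $V_{h,1}=V_h$ and $V_{h,2}=V_{h0}$. Define
$\Delta_{h,k}:V_{h0}\to V_{h,k}$ by
$(\Delta_{h,k}p,v)=-(\nabla p,\nabla v)$ for all $v\in V_{h,k}$. Let $G_k$ be
the mass matrix of $V_{h,k}$, so that $G_k\simeq h^2I$. Let $K_2=K$, and let
$K_1$ be $K$ with the rows of the boundary vertices added. Then
\begin{equation}\label{eq:H}
H_k:=K_k^TG_k^{-1}K_k\quad\text{satisfies}\quad
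\|p\|_{H_k}=\|\Delta_{h,k}p\|\simeq h^{-1}|K_kp| .
\end{equation}
The matrix $H_1$ is that of the mixed method of Ciarlet and Raviart \cite{CR},
after elimination of the auxiliary variable.

\begin{lemma}\label{lem:lap}
We have $\|p\|_{H_k}\lesssim J_k(p)$ on $V_{h0}$. The reverse inequality holds
on all of $V_{h0}$ if $k=1$, and on a subspace of codimension at most $m_0$ if
$k=2$.
\end{lemma}

\begin{proof}
For $v\in V_{h,k}$, integration by parts on each triangle gives
\[
|(\nabla p,\nabla v)|\le\sum_{e\in\mathcal E_k}|[\nabla p]_e|\int_e|v|
\lesssim J_k(p)\|v\|,
\]
which is the first claim.

For the reverse, let $\Omega_1$ be a fixed open square containing
$\overline\Omega$, and let $\Omega_2=\Omega$. Extend $f=\Delta_{h,k}p$ by zero
to $\Omega_k$. By P1 there is $u\in H^2(\Omega_k)\cap H^1_0(\Omega_k)$ with
$\Delta u=f$ and $|u|_{2,\Omega_k}=\|f\|$. This requires no condition on $p$
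if $k=1$, and at most $m_0$ linear conditions if $k=2$. By construction,
\[
(\nabla(u-p),\nabla v)_{\Omega_k}=0\qquad
\text{for all $v\in H^1_0(\Omega_k)$ with $v|_\Omega\in V_h$.}
\]
Let $u_I\in V_h$ be the nodal interpolant of $u$. Put $z=u-u_I$ if $k=2$. If
$k=1$, let $z$ be the image of $u-u_I$ under a fixed bounded extension
operator $H^1(\Omega)\to H^1_0(\Omega_1)$. Testing with $v=u-p-z$ yields
\[
|u-p|_{1,\Omega_k}\le|z|_{1,\Omega_k}
\lesssim\|u-u_I\|_{H^1(\Omega)}\lesssim h\|f\|.
\]
For $e\in\mathcal E_k$, take a disc $U_e\subset\Omega_k$ of radius $\simeq h$
about the midpoint of $e$, small enough that $\nabla p$ is constant on each of
the two halves cut by $e$. If $c_e$ is the mean of $\nabla u$ on $U_e$,
Poincar\'e's inequality gives
\[
|[\nabla p]_e|\lesssim h^{-1}\|\nabla p-c_e\|_{0,U_e}
\lesssim h^{-1}|u-p|_{1,U_e}+|u|_{2,U_e}.
\]
The discs have bounded overlap, so squaring and summing gives
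$J_k(p)\lesssim\|f\|$.
\end{proof}

\subsection{Hessians of plate elements}

Given $p\in V_{h0}$ and a subsimplex $S$, let $g_S$ be the arithmetic mean of
the vectors $\nabla p|_T$ with $T\supset S$, modified as follows when
$S\subset\Gamma$. If $k=1$ or $S$ is a corner, replace the mean by zero.
Otherwise keep only its normal component. Define $\Pi_k:V_{h0}\to M_{h,k}$ by
\[
\mathcal N_\alpha(\Pi_kp)=
\begin{cases}
\mathcal N_\alpha(p),&\deg\alpha=0,\\
t_\alpha\cdot g_{S_\alpha},&\deg\alpha=1,\\
0,&\deg\alpha\ge2.
\end{cases}
\]
This is the transfer operator of \cite{ZX}. At a corner, where there is no
normal, the value zero is the one that the boundary conditions require.

\begin{theorem}\label{thm:dec}
For $k=1,2$ and all $w\in M_{h,k}$,
\[
\|w\|_{A_k}^2\simeq
\min_{p\in V_{h0}}\big(\|w-\Pi_kp\|_{R^{-1}}^2+J_k(p)^2\big).
\]
\end{theorem}

The proof uses one local estimate for each direction of transfer.

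\begin{lemma}\label{lem:up}
For $p\in V_{h0}$,
\begin{equation}\label{eq:avg}
h^{-4}\|\Pi_kp-p\|^2\lesssim
\sum_S\sum_{T\supset S}\big|g_S-\nabla p|_T\big|^2\lesssim J_k(p)^2 .
\end{equation}
\end{lemma}

\begin{proof}
On each triangle, the shape functions $\Pi_kp$ and $p$ differ only in their
parameters of degree one. So A3 gives the first inequality.

Let $j_S$ be the sum of $|[\nabla p]_e|$ over the edges $e\in\mathcal E_k$
that contain $S$. The triangles containing $S$ are linked through such edges,
so their gradients differ from one another, and from their mean, by at most
$j_S$. If $S\subset\Gamma$, each boundary edge $e\supset S$ lies in one of
these triangles. There the derivative of $p$ along $e$ vanishes, and if $k=1$
we also have $|\nabla p|\le j_S$. Hence the modification changes the mean by
$\lesssim j_S$; at a corner we use that the two tangents are independent. Thus
$|g_S-\nabla p|_T|\lesssim j_S$, and it remains to square and sum.
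\end{proof}

\begin{lemma}\label{lem:down}
For each $w\in M_{h,k}$ there is $p\in V_{h0}$ with
$h^{-2}\|w-p\|+J_k(p)\lesssim\|w\|_{A_k}$.
\end{lemma}

\begin{proof}
Let $\ell_T$ be the affine Taylor polynomial of $w|_T$ at the centroid, and
put $\epsilon_T=|w|_{2,T}$. By A1,
\begin{equation}\label{eq:taylor}
h^{-1}|w-\ell_T|+|\nabla(w-\ell_T)|\lesssim\epsilon_T\quad\text{on }T.
\end{equation}
Affine functions have constant gradients, so A2 and \eqref{eq:taylor} give
\begin{equation}\label{eq:neighbors}
h^{-1}|\ell_T-\ell_{T'}|+|\nabla(\ell_T-\ell_{T'})|
\lesssim\epsilon_T+\epsilon_{T'}\quad\text{on an interior edge }T\cap T'.
\end{equation}
The same holds on a boundary edge of $T$ with $\ell_{T'}=0$ and
$\epsilon_{T'}=0$, the gradient term being omitted if $k=2$.

At each interior vertex $a$, set $p(a)=\ell_T(a)$ for one triangle $T\ni a$.
Apply \eqref{eq:neighbors} successively around a vertex $a$, ending at a
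boundary edge if $a\in\Gamma$. This gives
$|p(a)-\ell_T(a)|\lesssim h\sum_{T'\ni a}\epsilon_{T'}$ for every $T\ni a$.
Hence
\[
h^{-1}|p-\ell_T|+|\nabla(p-\ell_T)|\lesssim
\sum_{T'\cap T\ne\emptyset}\epsilon_{T'}\quad\text{on }T.
\]
Combine this with \eqref{eq:taylor} to bound $w-p$, and with
\eqref{eq:neighbors} to bound the jumps of $\nabla p$. Then square and sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Any $p\in V_{h0}$ is affine on each triangle, so A1 and Lemma~\ref{lem:up}
give $\|\Pi_kp\|_{A_k}\lesssim h^{-2}\|\Pi_kp-p\|\lesssim J_k(p)$. With
\eqref{eq:smoother}, this shows
$\|w\|_{A_k}\lesssim\|w-\Pi_kp\|_{R^{-1}}+J_k(p)$. Conversely, for the $p$ of
Lemma~\ref{lem:down}, \eqref{eq:smoother} and Lemma~\ref{lem:up} give
\[
\|w-\Pi_kp\|_{R^{-1}}+J_k(p)\lesssim
h^{-2}\|w-p\|+h^{-2}\|p-\Pi_kp\|+J_k(p)\lesssim\|w\|_{A_k}.\qedhere
\]
\end{proof}

\section{A distance weight and the clamped mixed operator}\label{sec:weight}

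\subsection{The weight}

Put $d=\operatorname{dist}(\cdot,\Gamma)$ and
$d_i=\operatorname{dist}(\cdot,\Gamma_i)$, and define
\[
\rho=\Big(\sum_i d_i^{-1}\Big)^{-1}\ \text{ in }\Omega,
\qquad\rho=0\ \text{ on }\Gamma .
\]
Off the segment $\Gamma_i$, the function $d_i$ is $C^1$, and it is piecewise
the distance to a line or to a point. So $|\nabla d_i|=1$ and
$|\nabla^2d_i|\le1/d_i$ almost everywhere. It follows that
$\sigma=\sum_id_i^{-1}$ satisfies $\sigma\simeq d^{-1}$,
$|\nabla\sigma|\lesssim d^{-2}$ and $|\nabla^2\sigma|\lesssim d^{-3}$.
Therefore $\rho=1/\sigma$ lies in
$C(\overline\Omega)\cap C^{1,1}_{\rm loc}(\Omega)$, and
\begin{equation}\label{eq:rho}
\rho\simeq d,\qquad|\nabla\rho|\lesssim1,\qquad|\nabla^2\rho|\lesssim1/d .
\end{equation}

Values at a vertex $a$ are written $\rho_a$, $y_a$, and so on. Let $D$ be the
diagonal matrix of the $\rho_a$ at the interior vertices, and put
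$\delta=d+h$. On a triangle, $\delta$ varies by at most a factor $2$. At an
interior vertex $d(a)\gtrsim h$, so $\rho_a\simeq\delta(a)$. Consequently
\begin{equation}\label{eq:lump}
h|D^{-s}q|\simeq\|\delta^{-s}q\|,\qquad q\in V_{h0},\quad s=1,2 .
\end{equation}

\subsection{Hardy's inequality}

\begin{lemma}\label{lem:hardy}
For $s=1,2$ and $v\in H^1_0(\Omega)$, we have
$\|\delta^{-s}v\|\lesssim\|\delta^{1-s}\nabla v\|$.
\end{lemma}

\begin{proof}
By density we may take $v\in C_c^\infty(\Omega)$. If $g(0)=0$, integration by
parts gives
\[
\int_0^r(t+h)^{-2s}g^2\,dt\le\frac2{2s-1}\int_0^r(t+h)^{1-2s}|gg'|\,dt ,
\]
because the boundary term at $r$ is nonpositive. By the Cauchy--Schwarz
inequality, the left side is at most $4\int_0^r(t+h)^{2-2s}|g'|^2\,dt$.

A fixed neighborhood of $\Gamma$ in $\Omega$ is covered by finitely many sets
of the form $\{(x,\psi(x)+t):|x|<r',\ 0<t<r\}$ in suitable Cartesian
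coordinates, where the graph of the Lipschitz function $\psi$ lies in $\Gamma$
and $d\simeq t$. Apply the inequality above in $t$ and integrate in $x$. On
the rest of $\Omega$ we have $\delta\gtrsim1$, and there it suffices that
$\|v\|\lesssim\|\nabla v\|\lesssim\|\delta^{1-s}\nabla v\|$.
\end{proof}

\subsection{The factorization}

\begin{theorem}\label{thm:factor}
Let $H_*=h^{-2}D^{-1}KD^2KD^{-1}$. Then $H_*\simeq H_1$. Equivalently,
\[
H_1^{-1}\simeq H_*^{-1}=h^2DK^{-1}D^{-2}K^{-1}D .
\]
\end{theorem}

\begin{proof}
Let $p\in V_{h0}$ and $y=D^{-1}p\in V_{h0}$. By \eqref{eq:H}, we must show
that $|K_1p|\simeq|DKy|$. This follows at once from the three estimates
\[
\text{(a)}\ \ h|y|_1\lesssim|DKy|,\qquad
\text{(b)}\ \ h|y|_1\lesssim|K_1p|,\qquad
\text{(c)}\ \ \big|\,|K_1p|-|DKy|\,\big|\lesssim h|y|_1 .
\]
We shall use that $|y|_1^2\simeq\sum(y_a-y_b)^2$, summed over the edges $ab$,
and that $|\rho_a-\rho_b|\lesssim h$ on every edge. Also, by \eqref{eq:lump}
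and Lemma~\ref{lem:hardy} with $s=1$,
\begin{equation}\label{eq:dhardy}
h|D^{-1}y|\lesssim|y|_1 .
\end{equation}

\smallskip\noindent\emph{Proof of} (a). By \eqref{eq:dhardy},
\[
|y|_1^2=y^TKy\le|D^{-1}y|\,|DKy|\lesssim h^{-1}|y|_1\,|DKy| .
\]

\smallskip\noindent\emph{Proof of} (b). Only edges $ab$ with an interior
endpoint $a$ contribute to $|y|_1$. For these,
\[
y_a-y_b=\frac{p_a-p_b}{\rho_a}+\frac{\rho_b-\rho_a}{\rho_a}\,y_b .
\]
The last term vanishes if $b\in\Gamma$. Otherwise $\rho_a\simeq\rho_b$, and
its modulus is $\lesssim h|p_b|/\rho_b^2$. Square and sum, then use
\eqref{eq:lump} and Lemma~\ref{lem:hardy} with $s=2$:
\[
|y|_1\lesssim\|\delta^{-1}\nabla p\|+\|\delta^{-2}p\|
\lesssim\|\delta^{-1}\nabla p\| .
\]
Now form $\theta=\sum_ag_a\varphi_a\in(V_{h0})^2$ from the averaged gradients
for $k=1$. On a triangle $T$ we have
$\theta-\nabla p=\sum_{a\in T}(g_a-\nabla p|_T)\varphi_a$, so \eqref{eq:avg}
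gives $h^{-1}\|\theta-\nabla p\|+|\theta|_1\lesssim J_1(p)$. By
Lemma~\ref{lem:hardy} applied to $\theta$ with $s=1$, and then by
Lemma~\ref{lem:lap},
\[
\|\delta^{-1}\nabla p\|\le h^{-1}\|\nabla p-\theta\|+\|\delta^{-1}\theta\|
\lesssim J_1(p)\lesssim h^{-1}|K_1p| .
\]

\smallskip\noindent\emph{Proof of} (c). Since $\rho=0$ on $\Gamma$, the vector
with entries $\rho_a(K_1y)_a$ is $DKy$ padded with zeros. At every vertex $a$,
including those on $\Gamma$, we have the product rule
\begin{equation}\label{eq:product}
(K_1p)_a-\rho_a(K_1y)_a
=\sum_bK_{ab}(\rho_b-\rho_a)(y_b-y_a)+y_a\sum_bK_{ab}(\rho_b-\rho_a),
\end{equation}
where $b$ runs over all neighbors of $a$. As a vector indexed by $a$, the
first term on the right has norm $\lesssim h|y|_1$.

The second term vanishes on $\Gamma$. At an interior vertex we have
$\sum_bK_{ab}(b-a)=\int_\Omega\nabla\varphi_a=0$, because $V_h$ contains the
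affine functions. Hence
\[
\Big|\sum_bK_{ab}(\rho_b-\rho_a)\Big|
\lesssim\sum_b\big|\rho_b-\rho_a-\nabla\rho(a)\cdot(b-a)\big|
\lesssim\frac{h^2}{\rho_a}.
\]
If $d(a)\ge2h$, the last step is Taylor's formula with \eqref{eq:rho}. If
$d(a)<2h$, each summand is $\lesssim h\lesssim h^2/\rho_a$. So the second term
in \eqref{eq:product} has norm $\lesssim h^2|D^{-1}y|$, which is
$\lesssim h|y|_1$ by \eqref{eq:dhardy}.
\end{proof}

\section{Optimal solvers for the plate systems}\label{sec:solvers}

In matrix form, the preconditioners $B_{h,1}$ and $B_{h,2}$ of \cite[\S6]{ZX}
are
\[
B_k=R+\Pi_kH_k^{-1}\Pi_k^T,\qquad k=1,2,
\]
since $H_1$ represents $\Delta_{h,1}^*\Delta_{h,1}$ and $H_2$ represents
$\Delta_{h,2}^2$.

\subsection{The second problem, $A_2u=f$}

\begin{theorem}\label{thm:second}
The matrix $B_2=R+\Pi_2K^{-1}G_2K^{-1}\Pi_2^T$ is uniform for $A_2$ up to
$m_0$ outliers. In particular, $\kappa^{\rm eff}_{m_0}(B_2A_2)\lesssim1$.
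\end{theorem}

\begin{proof}
Theorem~\ref{thm:dec} and Lemma~\ref{lem:lap} are the hypotheses of
Lemma~\ref{lem:aux} with $m=m_0$.
\end{proof}

\subsection{The first problem, $A_1u=f$}

\begin{theorem}\label{thm:first}
Both $B_1$ and
\[
B_*=R+h^2\,\Pi_1DK^{-1}D^{-2}K^{-1}D\,\Pi_1^T
\]
are uniform for $A_1$. In particular, $\kappa(B_1A_1)\lesssim1$ and
$\kappa(B_*A_1)\lesssim1$.
\end{theorem}

\begin{proof}
For $B_1$, use the preceding proof with $m=0$. By Theorem~\ref{thm:factor},
$B_*\simeq B_1$.
\end{proof}

\subsection{Complexity}

Each of $B_2$, $B_*$ and $H_*^{-1}$ costs two Poisson solves and
$\mathcal O(N)$ further operations. So, to a fixed tolerance, both plate
systems and the mixed system inside $B_1$ require a bounded number of Poisson
solves, whichever solver is used. In \cite{ZX} the inner iterative solves are
counted as exact, and with that convention the proof is complete. The next
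theorem also accounts for their errors.

\begin{theorem}\label{thm:cost}
Fix $\eta\in(0,1)$, and let $B$ be $B_1$, $B_2$ or $B_*$. There is a symmetric
matrix $\widetilde B$ with $(1-\eta)B\le\widetilde B\le(1+\eta)B$ that can be
applied in $\mathcal O(N\log N)$ operations. With this preconditioner, PCG
reduces the energy error of the corresponding plate system by a factor
$\varepsilon$ in $\mathcal O(N\log N\,\log(2/\varepsilon))$ operations.
\end{theorem}

\begin{proof}
Call an SPD matrix \emph{cheap} if it has such an approximation for every
fixed $\eta$. The matrices $R$, $\Pi_k$ and $D$ take $\mathcal O(N)$
operations. So it suffices to show that $H_2^{-1}$, $H_*^{-1}$ and $H_1^{-1}$
are cheap. The last assertion then follows from Theorems~\ref{thm:second}
and~\ref{thm:first} and from \eqref{eq:pcg}.

For the first two matrices we must treat $K^{-1}WK^{-1}$ with $W=G_2$ or
$W=D^{-2}$. In both cases $\kappa(W)\lesssim h^{-2}$. Let $Q$ be the matrix of
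$n$ Richardson steps for $K$ with the preconditioner of P2. For $x=K^{-1}f$,
\eqref{eq:rich} gives $\|Qf-x\|_K\le\gamma^n\|x\|_K$, and hence
\[
\|Qf-x\|_W\le\kappa(W)^{1/2}\kappa(K)^{1/2}\gamma^n\|x\|_W
\lesssim h^{-2}\gamma^n\|x\|_W .
\]
With a suitable $n=\mathcal O(\log N)$, the left side is at most
$\frac\eta3\|x\|_W$. Then $f^TQWQf=\|Qf\|_W^2$ lies within a factor $1\pm\eta$
of $f^TK^{-1}WK^{-1}f=\|x\|_W^2$. Applying $QWQ$ costs $\mathcal O(nN)$, so
$H_2^{-1}$ and $H_*^{-1}$ are cheap.

Finally, in $H_1=K_1^TG_1^{-1}K_1$ replace $G_1^{-1}$ by $\nu$ Richardson
steps preconditioned by a multiple of $h^{-2}I$. The resulting matrix
$\widehat H\simeq H_1$ costs $\mathcal O(\nu N)$ to apply. By
Theorem~\ref{thm:factor}, the approximation of $H_*^{-1}$ just constructed is
uniform for $\widehat H$. Use it in $\nu$ Richardson steps for $\widehat H$.
By two applications of \eqref{eq:rich}, the matrix of these steps lies between
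$(1-\gamma^\nu)H_1^{-1}$ and $(1-\gamma^\nu)^{-1}H_1^{-1}$ for a fixed
$\gamma<1$. A value of $\nu$ independent of $h$ therefore gives the tolerance
$\eta$, and $H_1^{-1}$ is cheap.
\end{proof}

\section{Concluding remarks}\label{sec:con}

We have proved the following, on convex and nonconvex polygons alike.
\begin{itemize}
\item[-] The optimal preconditioners of Zhang and Xu for the two plate systems
satisfy the spectral bounds and the $\mathcal O(N\log N)$ complexity bound of
\cite{ZX}.
\item[-] The complexity bound holds with the errors of all inner iterations
taken into account.
\item[-] For the clamped plate, two Poisson solves and diagonal scalings can
replace the mixed solve altogether, and no outlying eigenvalues appear.
\end{itemize}
The boundary equation of \cite{ZX} never arises here. Accordingly, we neither
use nor reprove the auxiliary results of that paper on trace spaces and
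boundary preconditioners, or its suboptimal $\mathcal O(N^{5/4}\log N)$
variant. We have not estimated the constants or tested $B_*$ numerically.

\subsection*{Bibliographic comments}

The reduction to linear elements through $J_k$, the operators $\Pi_k$ and
$B_k$, and the count of outliers are due to Zhang and Xu \cite{ZX}, who built
on Peisker and Braess \cite{PB} and on the auxiliary space method \cite{Xu}.
Section~\ref{sec:ops} is a shortened form of that reduction. For $k=1$,
Lemma~\ref{lem:lap} goes back to Babu\v{s}ka, Osborn and Pitk\"aranta
\cite{BOP} on convex domains and to Hanisch \cite{Ha} on nonconvex ones. Our
proof of it follows \cite{ZX}, except that we extend a function instead of the
triangulation.

The boundary equation for the clamped mixed problem comes from Glowinski and
Pironneau \cite{GP}. It was preconditioned by Peisker \cite{Pe} on convex
polygons and in \cite{ZX} on general ones; see also Zulehner \cite{Zu} for the
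mixed method on general polygons. Braess and Peisker \cite{BP} studied the
unweighted square of the Dirichlet Laplacian, which loses a factor $h^{-1}$.
Theorem~\ref{thm:factor} shows that a diagonal weight removes this loss.

The tools of Section~\ref{sec:weight} are classical. See \cite{St} for
regularized distances, and \cite{Ku} for weighted Hardy inequalities and their
proof in Lipschitz charts. Imposing a boundary condition by a distance-like
factor is an idea of Kantorovich and Rvachev, used for instance in \cite{HRW}.
The continuous argument in the introduction is of a kind familiar from the
theory of the Laplacian in weighted Sobolev spaces \cite{Kr,BNZ}. What I have
not found in the literature is the discrete equivalence of
Theorem~\ref{thm:factor} and its use as a preconditioner.

Among later solvers, Krendl, Rafetseder and Zulehner \cite{KRZ} split the
Hellan--Herrmann--Johnson system into three second-order problems by a
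Helmholtz decomposition. Feng and Zhang \cite{FZ} treat the Morley element on
shape-regular grids through an exact sequence. The preprint \cite{Graded},
which I know only from its abstract, announces a linear-time preconditioner
for the Morley element on graded tetrahedral meshes, also through linear
elements with gradient jumps. The last two works allow meshes that are not
quasi-uniform, which neither \cite{ZX} nor the present paper does.

\end{document}
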